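# Pinning regions in square, honeycomb and triangular lattices at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pinning region of large localised patches of the cubic–quintic discrete Allen–Cahn equation as the coupling $c$ tends to infinity. For a class of planar lattices with any number of sites per cell, we prove that its width is $(C_*+o(1))\,c^{3/2}e^{-\pi\kappa\sqrt{c/3}}$. Here $\kappa$ is the length of the shortest dual vector, and $C_*$ is given by an integral formula. We show that $C_*>0$ for the square, honeycomb, triangular and kagome lattices. The honeycomb region is therefore exponentially wider than the square one, which is exponentially wider than the triangular one. The kagome lattice shows that the number of neighbours does not determine the width.

## 1. Introduction

In bistable media, localised states of increasing size coexist over a parameter interval, the pinning region, where they are often arranged on snaking branches [1, 2]. Two-dimensional lattices are among the simplest settings in which this happens for fully localised patches [3, 4].

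Kusdiantara and Susanto [5] computed such patches on the square, honeycomb and triangular lattices. They found that the pinning region narrows as the number of neighbours grows, and supported this with an active-cell approximation for weak coupling. They left the exponentially narrow region at strong coupling open. Bramburger and Sandstede [6] proved snaking on the square lattice, away from certain exceptional folds, again for weak coupling.

At strong coupling, the width for *fronts* has been derived by formal asymptotics on chains [7, 8] and on planar lattices with one site per cell [9]. The role of short dual vectors appears in the formal analysis of hexagon fronts in [10]. Rigorous exponential upper bounds for discretised ordinary differential equations are classical [11]. Lower bounds must use the nonlinearity, since pinning can collapse for other bistable reactions [12].

Here we prove the leading-order width, including its constant, for two-dimensional *patches*, and we allow lattices with a basis. Two difficulties arise. The boundary of a patch has normals in all directions, including those arbitrarily close to a resonant one. Also, with several sites per cell, the constant is a sum of complex terms that could cancel.

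Passing to an inner equation at a complex singularity is Lazutkin's idea (see [13]). Using positivity of a Borel transform to show that a splitting constant is nonzero goes back to work on scalar equations, such as [14]. Our barriers follow Fife and McLeod [15], and we use the sliding method [16].

Section 2 introduces the model. Section 3 states the results and treats the individual lattices. Section 4 constructs planar fronts with exponentially small error, and Section 5 turns them into barriers for patches. Section 6 concludes.

## 2. Mathematical model and uniform state

We consider
$$\dot u=F_\mu(u):=c\Delta u+f_\mu(u),\qquad f_\mu(u)=\mu u+2u^3-u^5,\qquad \Delta u(x)=\sum_{y\sim x}\big(u(y)-u(x)\big).$$
For $-1<\mu<0$ the uniform states $0$ and $U_1$ are stable and $U_2$ is unstable, where $U_{1,2}^2=1\pm\sqrt{1+\mu}$. We put $h=c^{-1/2}$. Constants $C,c_1>0$ are independent of $h$ and may change from line to line.

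A *lattice* is a connected, locally finite graph drawn in the plane with the following properties:

- Its translation symmetries form a rank-two group $\Lambda$, with $N$ sites $x_1,\dots,x_N$ per cell.
- It has a rotational symmetry of order 3, 4 or 6.
- Each site is the barycentre of its neighbours.

We write $j(x)$ for the sublattice of $x$, and scale the drawing so that
$$\frac1{2N}\sum_j\sum_{y\sim x_j}\big(\theta\cdot(y-x_j)\big)^2=1\quad\text{for all unit vectors }\theta.\tag{1}$$
Let $\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\mathbb Z\}$, and let $\kappa$ be the length of its shortest nonzero vectors. These vectors span the plane. They are permuted transitively by the rotations and $k\mapsto-k$.

The symbol of $-\Delta$ is the Hermitian matrix
$$(A(p)z)_j=\sum_{y\sim x_j}\big(z_j-e^{ip\cdot(y-x_j)}z_{j(y)}\big).$$
Its quadratic form shows that it is nonnegative, and singular exactly for $p\in\Lambda^*$. For $k\in\Lambda^*$,
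$$A(-p)=\overline{A(p)},\qquad A(k+p)=E^*A(p)E,\qquad E=\operatorname{diag}(e^{ik\cdot x_j}).\tag{2}$$
Let $\mathbf 1=(1,\dots,1)$, and let $P$ be the orthogonal projection onto it. The barycentre property and (1) show that, near $p=0$, the lowest eigenvalue is $|p|^2+O(|p|^4)$, with eigenvector $\mathbf 1+O(|p|^2)$. In particular $A(p)\ge c_1\operatorname{dist}(p,\Lambda^*)^2$.

At the Maxwell point $\mu_M=-3/4$ we write $f=f_{\mu_M}$ and $U=U_1=\sqrt{3/2}$. The equation $\Phi_0''+f(\Phi_0)=0$ has the front
$$\Phi_0(t)=U\big(1+e^{\sqrt3t}\big)^{-1/2},$$
whose nearest singularities are $\pm iy_0$, with $y_0=\pi/\sqrt3$. For $-y_0<\operatorname{Im}t\le0$,
$$\Phi_0(t)=e^{i\pi/4}(3/4)^{1/4}(y_0-it)^{-1/2}+O(1).\tag{3}$$
We use the convention $v(t)=\int\hat v(\xi)e^{i\xi t}d\xi$. For $\xi\ne0$, the beta integral gives
$$\hat\Phi_0(\xi)=\frac{U\,\Gamma(-i\xi/\sqrt3)\,\Gamma(\frac12+i\xi/\sqrt3)}{2\sqrt3\,\pi^{3/2}}.$$
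Hence $\xi\hat\Phi_0$ is bounded near $0$, and as $\xi\to+\infty$,
$$\hat\Phi_0(\xi)=e^{i\pi/4}b\,\xi^{-1/2}e^{-y_0\xi}\big(1+O(1/\xi)\big),\qquad b=(3/4)^{1/4}\pi^{-1/2}.\tag{4}$$

## 3. Localised solutions and pinning region

A *patch* is a positive solution $u\in\ell^2$ of $F_\mu(u)=0$. Evaluating the equation at a maximum gives $U_2\le\max u\le U_1$. As in [5], a patch is *stable* if its linearisation has no positive spectrum.

The *pinning region* $\mathcal P(c)$ is the set of $\mu\in(-1,0)$ for which there are arbitrarily large stable patches. By this we mean that a sequence of stable patches converges pointwise to $U_1$.

Fix a shortest dual vector $k$ and put $\theta_0=k/\kappa$. Convolution powers below are taken componentwise on $(0,\infty)$.

**Lemma 1.** *There is a unique continuous $\varphi:(0,\kappa)\to\mathbb C^N$ such that*
$$A(s\theta_0)\varphi(s)=\varphi^{*5}(s),\qquad \varphi(s)=b\,s^{-1/2}\big(\mathbf 1+O(s^{7/4})\big)\ \text{ as } s\to0.\tag{5}$$

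*Proof.* Existence is shown in Section 4.2. Near $0$ we have $A^{-1}=s^{-2}P+O(1)$ and $5\varphi_j^{*4}\sim15s/4$. Suppose two solutions differ by at most $C's^{5/4}$ on $(0,s_0)$. Then (5) improves $C'$ by the factor
$$\frac{15/4}{(9/4)(13/4)}+o(1)=\frac{20}{39}+o(1)\qquad(s_0\to0).$$
So they agree near $0$, and Gronwall's inequality does the rest. ∎

Define
$$\Theta=\sum_{j=1}^Ne^{ik\cdot x_j}\big(\varphi_j1_{(0,\kappa/2)}\big)^{*6}(\kappa),\qquad C_*=\frac{8\pi\kappa|\Theta|}{9N},$$
$$\alpha=\kappa y_0,\qquad \delta_0=c^{3/2}e^{-\alpha\sqrt c}.$$
By symmetry and uniqueness, $|\Theta|$ does not depend on the choice of $k$.

**Theorem 2.** *For every lattice, every $\varepsilon>0$ and $n>0$, and all sufficiently large $c$,*
$$\big(\mu_M,\ \mu_M+(C_*-\varepsilon)\delta_0\big]\ \subset\ \mathcal P(c)\ \subset\ \big(\mu_M-e^{-n\sqrt c},\ \mu_M+(C_*+\varepsilon)\delta_0\big).$$
*The second inclusion also holds if unstable patches are admitted.*

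**Theorem 3.** *The constant $C_*$ is positive for each of the following lattices, so that $\mathcal P(c)$ has width asymptotic to $C_*c^{3/2}e^{-\alpha\sqrt c}$.*

| Lattice | Neighbours | Bond length under (1) | $\kappa$ | $\alpha$ |
|---|---|---|---|---|
| Square | 4 | $1$ | $2\pi$ | $2\pi^2/\sqrt3$ |
| Honeycomb | 3 | $2/\sqrt3$ | $2\pi/\sqrt3$ | $2\pi^2/3$ |
| Triangular | 6 | $\sqrt{2/3}$ | $2\pi\sqrt2$ | $2\pi^2\sqrt{2/3}$ |
| Kagome | 4 | $1$ | $2\pi/\sqrt3$ | $2\pi^2/3$ |

We prove Theorem 3 first. Put $\ell=2\pi/\kappa$, which is the period of the lattice in the direction $\theta_0$, and $\vartheta=\ell s$. Only $0<\vartheta\le\pi$ enters $\Theta$.

### 3.1. Square and triangular lattices

If $N=1$, then $A(s\theta_0)$ is a positive number. By (5), $\varphi$ is real and positive near $0$. It cannot have a first zero, because $\varphi^{*5}$ would be positive there. Hence $\Theta\ne0$.

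### 3.2. Honeycomb lattice

Here $\theta_0$ is parallel to a bond. Take $x_1=0$, with neighbours at projected displacements $-\ell/3,-\ell/3,2\ell/3$. Then
$$A(s\theta_0)=\begin{pmatrix}3&-\gamma\\-\bar\gamma&3\end{pmatrix},\qquad \gamma=e^{-i\vartheta/3}(2+e^{i\vartheta})=:|\gamma|e^{-2i\nu},\qquad e^{ik\cdot x_2}=e^{-2\pi i/3}.$$
We have $\nu(0)=0$ and $\nu(\pi)=\pi/6$. Moreover,
$$\frac{d\nu}{d\vartheta}=\frac{1-\cos\vartheta}{3(5+4\cos\vartheta)}$$
is nonnegative and increasing on $[0,\pi]$. Therefore $0\le\nu\le\vartheta/6$. Uniqueness in Lemma 1 gives $\varphi_2=\bar\varphi_1$.

We claim that
$$\varphi_1\ne0,\qquad-\vartheta/5<\arg\varphi_1<\vartheta/24\qquad(0<\vartheta\le\pi).\tag{6}$$
This holds near $0$ by (5). Suppose it first fails at $s$. Arguments add under multiplication, and the cone in (6) is convex, so $\varphi_1^{*5}(s)$ lies in that cone. Thus $\varphi_1^{*5}(s)=e^{-i\nu}(X+iY)$ with $X>0$. Solving (5) gives
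$$\varphi_1(s)=e^{-i\nu}\left(\frac X{3-|\gamma|}+\frac{iY}{3+|\gamma|}\right).$$
Its argument lies between $-\nu$ and $\arg\varphi_1^{*5}(s)$. So (6) holds at $s$, a contradiction.

Consequently $I_1=(\varphi_11_{(0,\kappa/2)})^{*6}(\kappa)$ is nonzero, with argument in $(-2\pi/5,\pi/12)$. Then $e^{i\pi/3}I_1$ has argument in $(-\pi/15,5\pi/12)$, and
$$\Theta=I_1+e^{-2\pi i/3}\bar I_1=2e^{-i\pi/3}\operatorname{Re}\big(e^{i\pi/3}I_1\big)\ne0.$$

### 3.3. Kagome lattice

Sublattices 1 and 2 lie on lines normal to $\theta_0$, and sublattice 3 lies midway between these lines. By uniqueness, $\varphi$ is real and $\varphi_1=\varphi_2$. Put $n_j=\varphi_j^{*5}$ and $\gamma=\cos(\vartheta/2)\in[0,1)$. Then (5) reads
$$2\varphi_1-2\gamma\varphi_3=n_1,\qquad 4\varphi_3-4\gamma\varphi_1=n_3,$$
so that
$$\varphi_3=\frac{n_3+2\gamma n_1}{4(1-\gamma^2)},\qquad\varphi_1-\varphi_3=\frac{2n_1-n_3}{4(1+\gamma)}.$$
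The inequalities $\varphi_1>2^{-1/5}\varphi_3>0$ hold near $0$. If they hold on $(0,s)$, then $2n_1>n_3>0$ at $s$, and hence $\varphi_1>\varphi_3>0$ there. So $\varphi_1>\varphi_3>0$ throughout. Up to a phase, $\Theta=2I_1-I_3$ with $I_j=(\varphi_j1_{(0,\kappa/2)})^{*6}(\kappa)$, and this is positive. Theorem 3 therefore follows from Theorem 2. ∎

## 4. Planar fronts

A profile $\Phi:\mathbb R\to\mathbb R^N$ defines lattice functions
$$u(x)=\Phi_{j(x)}(h\theta\cdot x-\tau).$$
On profiles, $-c\Delta$ acts as the Fourier multiplier $L(\xi)=h^{-2}A(h\xi\theta)$. We write $F_\mu(\Phi)=-L\Phi+f_\mu(\Phi)$, and we identify scalar functions with multiples of $\mathbf 1$.

### 4.1. Band-limited fronts

Let $\Pi$ be the Fourier projection onto $|\xi|\le K/h$.

**Proposition 4.** *Fix $K>0$ and a compact set of directions $\theta$ such that $s\theta\notin\Lambda^*$ for $0<s\le K$. For small $h$ there is a real profile $\Phi=\Pi\Phi$ with $L\Phi=\Pi f(\Phi)$. It depends continuously on $\theta$ and has the following properties, uniformly in $\theta$.*

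1. *As $h\to0$, $\Phi-\Phi_0\to0$ in $H^2$ on every horizontal line with $|\operatorname{Im}t|\le1$.*
2. *The residual $R=F_{\mu_M}(\Phi)=(1-\Pi)f(\Phi)$ has Fourier support in $K/h\le|\xi|\le5K/h$, and $\|e^{y_0|\xi|}\hat R\|_2\le h^{-C}$.*

*Proof.* **Setting.** For $0<d\le y_0$, let $|v|_d$ and $|v|_{d,\infty}$ be the $L^2$ and sup norms on the line $\operatorname{Im}t=d-y_0$. Thus
$$|v|_d^2=2\pi\int|\hat v|^2e^{2(y_0-d)\xi}d\xi.$$
For a large constant $D_0$, let $Y$ be the space of real functions with
$$\|g\|=\sup_{D_0h\le d\le y_0}d^{15/4}|g|_d<\infty.$$
The constants in this proof do not depend on $D_0$.

Put $M=(1+L)^{-1}\Pi$ and $M_0=(1+\xi^2)^{-1}P$. The properties of $A$ give
$$|M|\le\frac C{1+\xi^2},\qquad|M-M_0|\le Ch^2,\qquad|(1+\xi^2)M\mathbf 1-\mathbf 1|\le Ch^2\xi^2.\tag{7}$$
For $\xi>0$ and $d\le d_0$,
$$\xi^{-2}e^{-d\xi}=\int_d^{d_0}(d'-d)e^{-d'\xi}\,dd'+\big(\xi^{-2}+(d_0-d)\xi^{-1}\big)e^{-d_0\xi}.\tag{8}$$
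Apply (8) with $d_0=y_0$ and Minkowski's inequality on $\xi\ge1$. On $\xi\le1$ use the norm on the real line. The analogous identity for $\xi^{-1}$ bounds the derivative. We obtain
$$|Mg|_d\le Cd^{-7/4}\|g\|,\qquad|(Mg)'|_d\le Cd^{-11/4}\|g\|,\qquad|Mg|_{d,\infty}\le Cd^{-9/4}\|g\|.\tag{9}$$

Let $G(u)=u+f(u)$, so that $\Phi_0=M_0G(\Phi_0)$, and put $v_0=(M-M_0)G(\Phi_0)$. By (4) and (7),
$$|v_0|_d\le Ch^2d^{-2},\qquad|v_0|_{d,\infty}\le Ch^2d^{-5/2}.\tag{10}$$

**Linear estimate.** Let $V=G'(\Phi_0)$, $\chi=\Phi_0'\mathbf 1$ and $\tilde Vv=Vv-\langle v,\chi\rangle\chi$. The operator $-\partial_t^2-f'(\Phi_0)$ is nonnegative, and its kernel is spanned by $\Phi_0'$, with $0$ isolated in the spectrum. Hence $T=I-\tilde VM_0$ is invertible on $L^2(\mathbb R)$. We claim that $T^{-1}$ is bounded on $Y$, uniformly in $h$ and $D_0$.

By (3), $|V|_{d,\infty}\le\frac{15}4d^{-2}(1+Cd^{1/2})$. Also,
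$$\frac{15}4d^{-2}\int_d^\infty(d'-d)\,d'^{-15/4}\,dd'=\frac{60}{77}\,d^{-15/4}.\tag{11}$$
Split $M_0=M_0^<+M_0^>$ at $|\xi|=\xi_0$. Choose $d_0$ small and then $\xi_0$ large. Use (8) and (11) for $d\le d_0$, and the bound $|M_0^>|\le\xi_0^{-2}$ for $d\ge d_0$. This shows that $VM_0^>$ has norm at most $0.9$ on $Y$ and on $L^2$. The remaining part of $\tilde VM_0$ maps $L^2$ boundedly into $Y$, since $|\chi|_d\le C/d$. A Neumann series proves the claim.

**Fixed point.** We seek $\Phi=\Phi_0+v$ with $v=v_0+Mg$ and
$$Tg=\tilde V\big(v_0+(M-M_0)g\big)+Q(v),\qquad Q(v)=G(\Phi_0+v)-G(\Phi_0)-Vv.$$
On the ball $\|g\|\le h^{7/4}$, (9) and (10) give
$$|v|_d\le C(h/d)^{7/4},\qquad|v|_{d,\infty}\le C(h/d)^{7/4}d^{-1/2}.\tag{12}$$
Thus $|Q'(v)|_{d,\infty}\le CD_0^{-7/4}d^{-2}$. The right-hand side therefore has Lipschitz constant $CD_0^{-7/4}$ in $Y$, and norm at most $CD_0^{-1/4}h^{7/4}$ at $g=0$. For large $D_0$ the contraction principle gives a solution, continuous in $\theta$.

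We now have $\Phi=M(G(\Phi_0)+g)$, that is,
$$L\Phi=\Pi\big(f(\Phi)-\langle v,\chi\rangle\chi\big).$$
Pair this with $\Phi'$. We have $\langle L\Phi,\Phi'\rangle=0$ by (2), and $\langle f(\Phi),\Phi'\rangle=0$ because $\int_0^Uf=0$. Since $\langle\chi,\Phi'\rangle\ne0$, it follows that $\langle v,\chi\rangle=0$.

Property 1 follows from (12) and Cauchy's estimates. Property 2 follows from $|f(\Phi)|_{D_0h}\le h^{-C}$. ∎

### 4.2. The resonant amplitude

**Proposition 5.** *Let $\kappa/2<K<\kappa$, and let $\theta\to\theta_0$ as $h\to0$. Then*
$$I:=\sum_je^{ik\cdot x_j}\int R_j\Phi_j'\,e^{-i\kappa t/h}\,dt=-\frac{\pi\kappa}3\,\delta_0\big(\Theta+o(1)\big).$$

*Proof.* **Rescaling.** Put $t=-iy_0+h\sigma$, $v_h=h^{1/2}v$ and $g_h=h^{5/2}g$. Let $\|\cdot\|_D$ be the $L^2$ norm on $\operatorname{Im}\sigma=D$. For $D_0\le D\le y_0/h$,
$$\|g_h\|_D\le D^{-15/4},\qquad\|v_h\|_D\le CD^{-7/4},\qquad|v_h|\le CD^{-9/4}.\tag{13}$$
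By (3), $h^{1/2}\Phi_0$ converges uniformly on each such line to
$$\Psi_0=e^{i\pi/4}(3/4)^{1/4}(-i\sigma)^{-1/2}.$$
Since $g=G(\Phi)-G(\Phi_0)$,
$$g_h=\Psi_0^5-(\Psi_0+v_h)^5+o(1)\quad\text{in }\|\cdot\|_D.\tag{14}$$

**Convergence.** In the frequency $s=h\xi$, the function $v_h$ is the sum of the rescaled $v_0$ and $(h^2+A(s\theta))^{-1}1_{|s|\le K}\,g_h$. The first term converges in $\|\cdot\|_D$ by (4).

Applying (13) on the line $1/\epsilon$ shows that the frequencies $s\le\epsilon$ contribute at most $C\epsilon^{7/4}$ to $\|v_h\|_D$, whenever $D\le1/\epsilon$. On $\epsilon\le s\le K$, the multiplier converges uniformly to $A(s\theta_0)^{-1}$, whose norm is at most $s^{-2}+C$.

Let $e(D)=\limsup_{h,h'\to0}\|g_h-g_{h'}\|_D$. Use (8) on $s\ge\epsilon$. Let $h,h'\to0$, then let the upper limit in (8) tend to infinity, and then let $\epsilon\to0$. This gives
$$\limsup\|v_h-v_{h'}\|_D\le\int_D^\infty(D'-D)e(D')\,dD'+Ce(D).$$
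By (13), the Lipschitz constant of the nonlinearity in (14) is at most $\frac{15}4D^{-2}(1+CD_0^{-7/4})$. With (11), the finite number $\bar e=\sup D^{15/4}e(D)$ satisfies
$$\bar e\le\big(60/77+CD_0^{-7/4}\big)\bar e.$$
We take $D_0$ so large that this forces $\bar e=0$. Hence $g_h$ and $v_h$ converge.

**The limit.** Write
$$\Psi=\Psi_0+\lim v_h=e^{i\pi/4}\int_0^K\varphi(s)e^{is\sigma}ds.$$
Then $h^{3/2}\Phi'\to\Psi'$ and $h^{5/2}f(\Phi)\to-\Psi^5$ in $\|\cdot\|_{D_0}$. Here we use (4), (14), band limitation and $\Psi_0''=\Psi_0^5$. The equation $L\Phi=\Pi f(\Phi)$ becomes $A(s\theta_0)\varphi=\varphi^{*5}$ on $(0,K)$.

By (13), $\|\varphi-bs^{-1/2}\mathbf 1\|_{L^2(0,s_0)}\le Cs_0^{7/4}$. So $\varphi^{*5}$ is continuous and equals $bs^{3/2}(\mathbf 1+O(s^{7/4}))$, which gives (5). Since $K$ may be arbitrarily close to $\kappa$, this completes the proof of Lemma 1.

Parseval's formula now yields $I=-2\pi h^{-3}e^{-\kappa y_0/h}(\Theta_K+o(1))$, where
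$$\Theta_K=\sum_je^{ik\cdot x_j}\int_0^{\kappa-K}s\,\varphi_j(s)\,\big(\varphi_j1_{(0,K)}\big)^{*5}(\kappa-s)\,ds.$$
To evaluate this, differentiate in $K$ and use $(s\varphi_j)*\varphi_j^{*4}=\frac s5\varphi_j^{*5}$. With $K'=\kappa-K$,
$$\frac{d\Theta_K}{dK}=K'\Big[\varphi(K)^{\mathsf T}E\,\varphi^{*5}(K')-\varphi^{*5}(K)^{\mathsf T}E\,\varphi(K')\Big].$$
This vanishes by (5), because (2) gives $EA(K'\theta_0)=A(K\theta_0)^{\mathsf T}E$. Finally, symmetrising over the six factors gives $\Theta_{\kappa/2}=\kappa\Theta/6$. ∎

### 4.3. Directions near resonance

Fix a small $r>0$ such that no dual vector other than the shortest ones has length in $[\kappa-2r,\kappa+2r]$. Take $K=\kappa-r/20$. Proposition 4 then applies to all directions, and
$$\|R\|_2\le e^{r/10h}\delta_0.$$
This is larger than the effect we want to resolve, so we correct the profile. Put $S=\int\Phi_0'^2$.

**Proposition 6.** *There is a profile $\tilde\Phi=\Phi+2\operatorname{Re}\psi$, continuous in $\theta$ in the sup norm, with $\psi$ band-limited, in $L^2$ and exponentially small, such that*
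$$F_{\mu_M}(\tilde\Phi)_j=2\omega(\theta)\operatorname{Re}\big(\beta\,e^{i\kappa t/h-ik\cdot x_j}\big)\Phi_0'(t)+o(\delta_0)\tag{15}$$
*uniformly in $t$ and $\theta$. Here $k$ is a shortest dual vector nearest to $\kappa\theta$, and*
$$\beta=-\frac{\pi\kappa\Theta}{3NS}\,\delta_0,\qquad0\le\omega\le1,\qquad\omega(k/\kappa)=1.$$

*Proof.* Let $\Pi_J$ be the projection onto $J=[(\kappa-r)/h,(\kappa+r)/h]$. Let $H=-L+f'(\Phi)$, let $H_J=\Pi_JH\Pi_J$ act on the range of $\Pi_J$, and put $R_J=\Pi_JR$. Write $\kappa\theta=k+hw$, so that $w\cdot\theta=h|w|^2/2\kappa$.

**Spectrum of $H_J$.** On $J$ we have $L\ge c_1|w|^2$. So $H_J\le-1$ when $|w|$ exceeds a constant $w_1$.

For $|w|\le w_1$, multiplication by $e^{i\kappa t/h}E^*$ conjugates $H_J$ to
$$H^w=-h^{-2}A\big(h(w+\xi\theta)\big)+f'(\Phi),\quad\text{compressed to }|\xi|\le r/h.$$
We now treat $w$ as a free parameter. As in (7), the truncated multiplier $(1+h^{-2}A)^{-1}$ converges uniformly to $(1+(w+\xi\theta)^2)^{-1}P$. This holds for real $|w|\le w_1$ and for small complex $w$. Hence the resolvent of $H^w$ converges in norm to that of
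$$(\partial_t+iw\cdot\theta)^2-(w\cdot\theta^\perp)^2+f'(\Phi_0),$$
composed with $P$. It follows that $H^w$ has a simple top eigenvalue $\lambda_h(w)\to-(w\cdot\theta^\perp)^2$. For real $w$ the rest of its spectrum lies below $-c_1$.

The function $\lambda_h$ is analytic near $0$, and it is even by (2). Cauchy's estimates give
$$\lambda_h(w)-\lambda_h(0)=-(w\cdot\theta^\perp)^2+o(1)|w|^2.$$
Since $H\Phi'=R'$, the truncation of $\Phi'$ to $|\xi|\le r/h$ is a null vector of $H^0$ up to an error $h^{-C}e^{-r/h}$. So $|\lambda_h(0)|\le h^{-C}e^{-r/h}$.

Put $\epsilon_0=e^{-2r/5h}$. We conclude that $H_J$ has spectrum above $-\epsilon_0$ only if $|w|\le Ce^{-r/5h}$. In that case this spectrum is one simple eigenvalue, with normalised eigenvector
$$\zeta=e^{i\kappa t/h}E^*\Phi'/\|\Phi'\|_2+O\big(h^{-C}e^{-r/5h}\big).\tag{16}$$

**The correction.** Let $\eta:\mathbb R\to[0,1]$ be continuous, equal to $0$ below $-\epsilon_0$ and to $1$ above $-\epsilon_0/2$. By the functional calculus, set
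$$\psi=-\big(1-\eta(H_J)\big)H_J^{-1}R_J,\qquad Z=\eta(H_J)R_J.$$
Then $\psi$ is continuous in $\theta$, $H_J\psi+R_J=Z$, and $\|\psi\|_2\le e^{r/2h}\delta_0$.

Let $\omega$ be the value of $\eta$ at the top of the spectrum. Either $Z=0$, or $Z=\omega\langle R_J,\zeta\rangle\zeta$. The error in (16), multiplied by $\|R\|_2$, is exponentially smaller than $\delta_0$. Proposition 5 therefore shows that $2\operatorname{Re}Z$ equals the right-hand side of (15), and that $\|Z\|_2\le C\delta_0$. We have used that functions with Fourier support in $|\xi|\le C/h$ satisfy $\|\cdot\|_\infty\le Ch^{-1/2}\|\cdot\|_2$.

**The errors.** The quadratic terms in $\psi$ and the part of $R$ with $|\xi|>(\kappa+r)/h$ are $o(\delta_0)$. It remains to bound $(1-\Pi_J)f'(\Phi)\psi$.

Let $\xi_\pm=(\kappa\pm r/20)/h$ and $\|v\|_\pm=\|e^{\pm(\xi-\xi_\pm)}\hat v\|_2$. Multiplication by $f'(\Phi)$ is bounded in both norms, because $\Phi$ is bounded for $|\operatorname{Im}t|\le1$. On the part of $J$ where the weight exceeds $1$, we have $L\ge c_1h^{-2}$. From $L\psi=\Pi_Jf'(\Phi)\psi+R_J-Z$ we get
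$$\|\psi\|_\pm\le C\|\psi\|_2+Ch^2\big(\|\psi\|_\pm+\|R_J\|_\pm+\|Z\|_\pm\big).$$
Here $\|R_J\|_\pm\le e^{r/10h}\delta_0$ by Proposition 4, and $\|Z\|_\pm\le Ce^{19r/20h}\delta_0$. Beyond each end of $J$ the corresponding weight exceeds $e^{19r/20h}$. Thus
$$\|(1-\Pi_J)f'(\Phi)\psi\|_2\le Ce^{-9r/20h}\delta_0+Ch^2\delta_0.$$
Its sup norm is $O(h^{3/2}\delta_0)$, which proves (15). ∎

## 5. Boundaries of the pinning region

We repeatedly use the following comparison: if $u\le v$ and $u(x)=v(x)$, then $F_\mu(u)(x)\le F_\mu(v)(x)$.

### 5.1. Barriers

For $a\in\mathbb R$ put $e_a=(3/4-aS)/U$. This vanishes at $a_0=3/(4S)$. The function $-a\Phi_0'+e_a-\Phi_0$ is orthogonal to $\Phi_0'$. By the Fredholm alternative there is a solution $q$ of
$$q''+f'(\Phi_0)q=-a\Phi_0'+e_a-\Phi_0$$
that is bounded together with its derivatives. Since $f'(0)=-3/4$ and $f'(U)=-3$,
$$q(+\infty)=-\tfrac43e_a,\qquad q(-\infty)=\tfrac13(U-e_a).$$
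By (1), there is a unique mean-zero vector $m=m(\theta)\in\mathbb R^N$ with
$$\sum_{y\sim x_j}(m_{j(y)}-m_j)=1-\tfrac12\sum_{y\sim x_j}\big(\theta\cdot(y-x_j)\big)^2.$$
Taylor's formula gives $-L(q+h^2mq'')=q''+O(h)$. Define
$$B=\tilde\Phi+\delta\,(q+h^2mq'').$$
As $h,\delta\to0$, uniformly in $t$ and $\theta$,
$$F_{\mu_M+\delta}(B)=F_{\mu_M}(\tilde\Phi)+\delta\big(a|\Phi_0'|+e_a+o(1)\big).\tag{17}$$
The same holds with $\Phi$ in place of $\tilde\Phi$. The limits of $B$ are
$$B(+\infty)=-\tfrac43\delta e_a,\qquad B(-\infty)=U_1(\mu_M+\delta)-\tfrac13\delta e_a+O(\delta^2).\tag{18}$$
Finally, the definitions of $\beta$ and $C_*$ give
$$2|\beta|=a_0C_*\delta_0.\tag{19}$$

### 5.2. No large patches above the region

Let $\delta=(C_*+\varepsilon)\delta_0$. Choose $a<a_0$ with $(C_*+\varepsilon)a>C_*a_0$. By (15), (17) and (19), for small $h$,
$$F_{\mu_M+\delta}(B^\theta)\ge\delta e_a/2>0\quad\text{for all }t\text{ and }\theta.$$
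Fix such an $h$. For $z\in\mathbb R^2$ not a site, bend the profiles into a disc of radius $\rho$:
$$W_z(x)=B^{\theta}_{j(x)}\big(h(|x-z|-\rho)\big),\qquad\theta=\frac{x-z}{|x-z|}.$$
The family $B^\theta(t)$ is uniformly continuous in $(\theta,t)$. It converges uniformly to the limits (18) as $t\to\pm\infty$.

Where $|x-z|\ge\rho/2$, neighbouring sites see the planar profile up to $o(1)$ as $\rho\to\infty$. Where $|x-z|\le\rho/2$, they see the constant $B(-\infty)$ up to $o(1)$. So for large $\rho$ we have $F_{\mu_M+\delta}(W_z)>0$ everywhere, for every $z$.

By (18), $W_z<0$ for $|x-z|\ge2\rho$. Evaluating the inequality at a maximum gives $W_z<U_1(\mu_M+\delta)$.

Suppose that $\mu\ge\mu_M+\delta$ and that patches converge pointwise to $U_1(\mu)$. Then one of them, $u$, lies strictly above some $W_z$. Move $z$ to infinity along a line containing no site. Since $u$ decays, there is a first contact $u(x)=W_z(x)>0$. At that site,
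$$0=F_\mu(u)(x)\ge F_\mu(W_z)(x)\ge F_{\mu_M+\delta}(W_z)(x)>0,$$
a contradiction.

### 5.3. No patches below the region

Choose a direction $\theta$ parallel to no nonzero dual vector. Proposition 4 then holds with $K$ as large as we like. Take $K>n/y_0+1$, $\delta=-e^{-n/h}$ and $a=0$, and build $B$ from $\Phi$. Then $\|R\|_\infty=o(|\delta|)$, and (17) gives $F_{\mu_M+\delta}(B)<0$.

We have $\inf B>0$. Indeed, the limits (18) are positive and $B\ge-o(1)$, and at a nonpositive minimum we would have $F_{\mu_M+\delta}(B)\ge0$.

Let $u$ be a patch with $\mu\le\mu_M+\delta$. Then $u\le U_1(\mu)<B(-\infty)$ and $u$ decays. So $u(x)<B_{j(x)}(h\theta\cdot x-\tau)$ for all $x$ when $\tau$ is large.

Let $\tau$ decrease to $-\infty$. A first contact is impossible, as in Section 5.2 with the inequalities reversed. Hence $u\le B(+\infty)=O(|\delta|)$. This contradicts $\max u\ge U_2(\mu)\ge1/\sqrt2$.

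### 5.4. Stable patches inside the region

Let $\delta=(C_*-\varepsilon)\delta_0>0$, and choose $a>a_0$ with $(C_*-\varepsilon)a<C_*a_0$.

**Supersolution.** For a shortest dual vector $k$, take $\theta=k/\kappa$. At the lattice points $t=h\theta\cdot x-\tau$, the phase factor in (15) is the constant $e^{-i\kappa\tau/h}$. Choose $\tau$ so that $\beta e^{-i\kappa\tau/h}=|\beta|$. There are arbitrarily large such $\tau$.

Since $\Phi_0'<0$ and $e_a<0$, (15), (17) and (19) show that the resulting lattice function satisfies $F_{\mu_M+\delta}<0$ at every site. It is positive by the argument of Section 5.3. It is therefore a strict supersolution for every $\mu\le\mu_M+\delta$.

Let $\bar u$ be the minimum of these functions over all shortest $k$. Then $F_\mu(\bar u)<0$. These vectors span the plane and come in opposite pairs, so $\bar u=O(\delta)$ outside a bounded set. By (18), taking each $\tau$ large makes $\bar u>U_1(\mu)$ on any prescribed disc.

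**Subsolution.** Fix $\mu\in(\mu_M,\mu_M+\delta]$, and consider the energy
$$\mathcal E(u)=\frac c2\sum_{\text{edges}}\big(u(x)-u(y)\big)^2+\sum_x\mathcal V(u(x)),\qquad\mathcal V(u)=-\int_0^uf_\mu.$$
Let $\underline u$ minimise $\mathcal E$ among functions with values in $[0,U_1]$ that vanish outside a disc of radius $\rho$. It solves the equation inside the disc, and $F_\mu(\underline u)\ge0$ outside.

Because $\mu>\mu_M$, the point $U_1$ is the unique minimum of $\mathcal V$ on $[0,U_1]$. Comparing with $U_1$ times the indicator of the disc gives
$$\sum_{\text{disc}}\big(\mathcal V(\underline u)-\mathcal V(U_1)\big)=O(\rho).$$
So for any fixed tolerance, all but $O(\rho)$ sites of the disc have $\underline u$ within that tolerance of $U_1$. Thus, after suitable translations in $\Lambda$, $\underline u\to U_1$ pointwise as $\rho\to\infty$.

**The patch.** Choose $\bar u>\underline u$, and minimise $\mathcal E$ over $u\in\ell^2$ with $\underline u\le u\le\bar u$. A minimiser exists, since $\mathcal V(u)\ge u^2/4$ at the sites where $\bar u=O(\delta)$.

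It cannot touch $\bar u$, because $F_\mu(u)<0$ at such a site and lowering $u$ would lower the energy. Suppose it touches $\underline u$ at $x$. Then minimality and comparison give
$$0\ge F_\mu(u)(x)\ge F_\mu(\underline u)(x)\ge0,$$
so it touches $\underline u$ at every neighbour of $x$. By connectedness $u=\underline u$ is a nonzero, nonnegative solution with finite support, which is impossible.

Hence $u$ lies strictly between the barriers. It solves $F_\mu(u)=0$ and has nonnegative second variation, so it is a stable patch. Since $\underline u\le u\le U_1$, letting $\rho\to\infty$ shows that $\mu\in\mathcal P(c)$. This completes the proof of Theorem 2. ∎

## 6. Conclusions

We have obtained the leading-order pinning region of large patches at strong coupling. It lies above the Maxwell point, up to an error smaller than every exponential in $\sqrt c$, and its width is $(C_*+o(1))c^{3/2}e^{-\pi\kappa\sqrt{c/3}}$.

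The exponents for the honeycomb, square and triangular lattices are in the ratio $1/\sqrt3:1:\sqrt2$. This proves, for large coupling, the ordering observed at weak coupling in [5]. The quantity that controls the exponent is the shortest dual vector, and not the number of neighbours. The kagome and square lattices both have four neighbours, yet the ratio of their widths grows exponentially in $\sqrt c$.

The theorems concern the existence of patches, and do not describe how these are joined into snaking branches. They also leave open the ordering at intermediate coupling, and whether $\Theta$ can vanish on some lattice.
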